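\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcounter{mycount}
\theoremstyle{plain}
\newtheorem{theorem}[mycount]{Theorem}
\newtheorem{corollary}[mycount]{Corollary}
\newtheorem{lemma}[mycount]{Lemma}
\newtheorem{proposition}[mycount]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\nmin}{\mathsf{nmin}}
\newcommand{\nmax}{\mathsf{nmax}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
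\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Naturally labelled interval orders]{Generating functions and asymptotics for naturally labelled interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We enumerate naturally labelled interval orders, that is, $(\mathbf{2+2})$-free partial orders on $\{1,\ldots,n\}$ having $1<2<\cdots<n$ as a linear extension. We write their generating function, refined by the numbers of minimal and maximal elements, as a sum of finite products, and we prove that their number is
\[
n!^2\,\pi^{-2n}\exp\Big(\tfrac{\sqrt2}{\pi}\,\Gamma(\tfrac14)^2\sqrt n+O(n^{1/3}\log n)\Big).
\]
It follows that a random labelled interval order has on average $n!\,6^{-n}e^{\Theta(\sqrt n)}$ linear extensions.

The formula comes from a decomposition with catalytic variables and the iteration of a functional equation. The asymptotics come from following the curve on which the kernel of that equation vanishes.
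\end{abstract}
\maketitle

\section{Introduction and Main results}

The enumeration of interval orders is closely tied to pattern avoiding permutations \cite{bcdk}, to chord diagrams and modular forms \cite{zag}, and to triangular matrices \cite{cdk,hj}.

A partial order $P=([n],\prec)$ on $[n]:=\{1,\ldots,n\}$ is an \emph{interval order} if its elements can be represented by real intervals so that $i\prec j$ exactly when the interval of $i$ lies to the left of the interval of $j$. By a theorem of Fishburn \cite{fish}, these are the $(\mathbf{2+2})$-free posets. Equivalently, the sets
\[
\down(j):=\{i\in[n]: i\prec j\}
\]
are linearly ordered by inclusion. The distinct sets among them are the \emph{levels} of $P$. We write $\lev(P)$, $\nmin(P)$ and $\nmax(P)$ for the numbers of levels, minimal elements and maximal elements.

The ordinary generating function of unlabelled interval orders and the exponential generating function of labelled ones are, respectively,
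\begin{equation}\label{E:known}
\sum_{k\ge0}\prod_{i=1}^k\big(1-(1-x)^i\big)\qquad\text{and}\qquad\sum_{k\ge0}\prod_{i=1}^k\big(1-e^{-ix}\big);
\end{equation}
see \cite{bcdk,cdk,zag}. Building on Zagier's work, Brightwell and Keller \cite[Theorem 6]{bk} showed that the number $T_n$ of interval orders on $[n]$ satisfies, for a constant $C_0>0$,
\begin{equation}\label{E:bk}
T_n\sim C_0\sqrt n\;n!^2\,(6/\pi^2)^n.
\end{equation}

A poset on $[n]$ is \emph{naturally labelled} if $i\prec j$ implies $i<j$. Let $\cP_n$ be the set of naturally labelled interval orders on $[n]$ and let $N_n:=|\cP_n|$. The sequence begins $1,2,7,37,272,2637$. Several subclasses of $\cP_n$ have been studied. The \emph{factorial posets} of Claesson and Linusson \cite{cl} are those in which every $\down(j)$ is an initial segment of $[n]$. They are encoded by inversion sequences, so there are $n!$ of them, and they are related to weak and difference ascent sequences in \cite{bcd,ds}. Bevan, Cheon and Kitaev \cite{bck} placed $\cP_n$ in a hierarchy of families related to interval orders. For its members without a three-element chain they gave a bijection with a class of pattern avoiding permutations, functional equations, and numerical evidence of a stretched exponential factor. For the full class $\cP_n$ we know of no earlier formula for the generating function and no determination of the growth rate. We solve both problems here.

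Our generating function is derived with catalytic variables and iteration, as in Jin's treatment \cite{jin} of Euler--Stirling statistics. On factorial posets, $\lev-1$ is the number of distinct non-zero entries of the inversion sequence, a statistic that depends on the whole sequence. Jin makes it local by cutting the sequence after its initial zeros or maximal entries and carrying catalytic variables. She then applies the kernel method and iterates, which gives sums of finite products. On $\cP_n$ the same non-local condition occurs twice, once for the left and once for the right endpoints. We cut at the left-to-right maxima of the left endpoints and carry one catalytic variable for each side.

Our first main result is an analogue of \eqref{E:known}. Define
\[
\cN(x;p,q):=1+\sum_{n\ge1}x^n\sum_{P\in\cP_n}p^{\nmin(P)}q^{\nmax(P)},
\]
and let $\mathcal B_k$ be the set of the $2^k$ integer sequences $(b_0,\ldots,b_k)$ with $b_k=1$ and $b_{i-1}-b_i\in\{0,1\}$ for $1\le i\le k$.

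\begin{theorem}\label{T:gf}
The generating function of naturally labelled interval orders by size and by the numbers of minimal and maximal elements is
\begin{equation}\label{E:gf}
\cN(x;p,q)=\sum_{k\ge0}\;\sum_{b\in\mathcal B_k}\frac{(-1)^{b_0-1}}{1-p(q-b_0)x}\prod_{i=1}^{k}\frac{1-(p+i-1)(q-b_i)x}{1-(p+i)(q-b_i)x},
\end{equation}
where the inner sum is divisible by $x^k$. Furthermore, $\cN(x;p,q)=\cN(x;q,p)$, and $N_1,\ldots,N_n$ can be computed with $O(n^3)$ arithmetic operations.
\end{theorem}

\begin{remark}
For $p=q=1$ and modulo $x^5$, the inner sums for $k=0,\ldots,4$ are
\[
1,\qquad x-x^2+x^3-x^4,\qquad 3x^2-11x^3+31x^4,\qquad 17x^3-146x^4,\qquad 153x^4 .
\]
They add up to $1+x+2x^2+7x^3+37x^4$.
\end{remark}

Our second main result gives the growth rate of $N_n$ together with its stretched exponential correction. Throughout the paper,
\[
\gamma:=\frac{\sqrt2}{\pi}\,\Gamma(1/4)^2=5.9173\ldots.
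\]

\begin{theorem}\label{T:asym}
The number of naturally labelled interval orders on $[n]$ is
\[
N_n=n!^2\,\pi^{-2n}\exp\big(\gamma\sqrt n+O(n^{1/3}\log n)\big).
\]
\end{theorem}

\begin{remark}
The error term sits in the exponent, so Theorem \ref{T:asym} is not an asymptotic equivalent for $N_n$. We return to this in Section \ref{S:final}.
\end{remark}

The powers of $\pi$ in Theorem \ref{T:asym} and \eqref{E:bk} cancel, with the following consequence.

\begin{corollary}\label{C:ext}
The expected number of linear extensions of a uniformly random interval order on $[n]$ is $n!\,6^{-n}\exp\big(\gamma\sqrt n+O(n^{1/3}\log n)\big)$.
\end{corollary}

A typical unlabelled interval order of size $n$ has about $6n/\pi^2$ levels \cite{hjs}. Natural labelling changes this proportion.

\begin{corollary}\label{C:lev}
If $P$ is uniformly random in $\cP_n$, then $|\lev(P)-n/2|\le n^{11/12}\log^2n$ with probability tending to $1$.
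\end{corollary}

Section \ref{S:pairs} translates the problem into the language of surjections, and Section \ref{S:gf} proves Theorem \ref{T:gf}. The upper bound of Theorem \ref{T:asym} is obtained in Section \ref{S:upper}. The lower bound and the two corollaries are in Section \ref{S:lower}. Section \ref{S:final} lists some open questions.

\section{From interval orders to pairs of surjections}\label{S:pairs}

We first replace posets by pairs of maps. This is the usual canonical representation of an interval order; compare the composition matrices of \cite{cdk}.

\begin{definition}
A pair of surjections $\ell,r:[n]\to[m]$ is \emph{natural} if $\ell(i)\le r(j)$ whenever $i\le j$.
\end{definition}

\begin{lemma}\label{L:pairs}
The rule $i\prec j\iff r(i)<\ell(j)$ is a bijection from natural pairs $\ell,r:[n]\to[m]$ to posets in $\cP_n$ with $m$ levels. An element $j$ is minimal if and only if $\ell(j)=1$, and maximal if and only if $r(j)=m$.
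\end{lemma}

\begin{proof}
Let $P\in\cP_n$ have levels $\emptyset=E_0\subsetneq\cdots\subsetneq E_{m-1}$, and put $E_m=[n]$. No level contains a maximal element, so $E_{m-1}\ne E_m$. Define $\ell$ and $r$ by
\[
\down(j)=E_{\ell(j)-1},\qquad j\in E_{r(j)}\setminus E_{r(j)-1}.
\]
Both maps are onto, and $i\prec j$ if and only if $r(i)<\ell(j)$. Since $j\not\prec i$ for $i\le j$, the pair is natural.

Conversely, a natural pair gives intervals $[\ell(j),r(j)]$ whose order is naturally labelled. By surjectivity, the $m$ sets $\{i:r(i)<k\}$ with $k\in[m]$ are distinct and are exactly its levels, so the construction above returns $(\ell,r)$. The last assertion is clear from the definitions.
\end{proof}

For a natural pair put $a_j:=\max(\ell(1),\ldots,\ell(j))$. Naturality says that $r(j)\ge a_j$ for all $j$. As $r$ takes the value $1$, we have $a_1=1$. Put also $c_k:=|\ell^{-1}(k)|$ and $d_k:=|r^{-1}(k)|$. We group natural pairs according to these data.

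\begin{definition}
A \emph{profile} is a triple $(a,c,d)$, where $1=a_1\le\cdots\le a_n=m$ are integers and $c,d$ are compositions of $n$ into $m$ positive parts, such that the numbers
\[
h_j:=c_1+\cdots+c_{a_j}-(j-1),\qquad g_j:=j-(d_1+\cdots+d_{a_j-1})
\]
are positive for all $j\in[n]$. An index $j$ is a \emph{record} if $j=1$ or $a_j>a_{j-1}$. The set of records is denoted by $\Rec$.
\end{definition}

\begin{lemma}\label{L:profile}
The data $(a,c,d)$ of a natural pair form a profile. The number of natural pairs with a given profile is
\begin{equation}\label{E:wt}
\wt(a,c,d)=\frac{1}{\prod_{k=1}^m c_k!\,d_k!}\;\prod_{j\in\Rec}c_{a_j}\prod_{j\notin\Rec}h_j\;\prod_{j=1}^ng_j .
\end{equation}
\end{lemma}

\begin{proof}
We argue as for rook placements on a Ferrers board \cite{gjw}. Give each value $k$ a supply of $c_k$ distinguishable slots, and assign slots to $1,2,\ldots,n$ in turn. When $j$ is reached, exactly $h_j$ slots of value at most $a_j$ are free, so $h_j$ must be positive. If $j$ is not a record, it may take any of them. If $j$ is a record, it must take one of the $c_{a_j}$ slots of value $a_j$, all of which are free. Dividing by $\prod c_k!$ gives the number of maps $\ell$.

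For $r$, give each value $k$ a supply of $d_k$ slots and treat $n,n-1,\ldots,1$ in turn. The element $j$ needs a slot of value at least $a_j$, and $d_{a_j}+\cdots+d_m-(n-j)=g_j$ of these are free. For fixed $a$, the choices of $\ell$ and $r$ are independent.
\end{proof}

For $2\le j\le n$, the \emph{$j$th segment} of a profile is the list of pairs
\[
(d_{k-1},c_k),\qquad a_{j-1}<k\le a_j .
\]
It is non-empty exactly when $j$ is a record. A profile is determined by $c_1$, its segments and $d_m$. Let $X_j$ and $Y_j$ be the sums of the $c$'s and of the $d$'s in the $j$th segment, and put $X_1=c_1$, $Y_1=0$ and $Y_{n+1}=d_m$. Then
\begin{equation}\label{E:walk}
h_j=1+\sum_{i\le j}(X_i-1),\qquad g_j=\sum_{i\le j}(1-Y_i),\qquad h_n=1,\qquad g_n=Y_{n+1}.
\end{equation}

\section{Proof of Theorem \ref{T:gf}}\label{S:gf}

We count a larger family in which surjectivity is dropped, and then restore it one letter at a time.

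\begin{definition}
Let $\omega$ be a word over $\{\sL,\sR\}$. A \emph{filling} of $\omega$ of length $n\ge0$ is a sequence $(\ell_1,r_1),\ldots,(\ell_n,r_n)$, where each $\ell_j$ is the position of an $\sL$, each $r_j$ is the position of an $\sR$, and $\ell_i<r_j$ whenever $i\le j$. We write $F_\omega(x)$ for the generating function of fillings by length.
\end{definition}

\begin{lemma}\label{L:word}
If the $i$th letter $\sL$ of $\omega$ has $\beta_i$ letters $\sR$ to its right, then
\[
F_\omega(x)=\prod_i\frac{1-(i-1)\beta_ix}{1-i\beta_ix}.
\]
\end{lemma}

\begin{proof}
Cut a filling just before each strict left-to-right maximum of $\ell_1,\ell_2,\ldots$. Each $\sL$ opens at most one piece, and the pieces appear in the order of their letters. In a piece opened by the $i$th $\sL$ there are $\beta_i$ choices for the first pair and $i\beta_i$ choices for each later pair. So this letter contributes the factor $1+\beta_ix/(1-i\beta_ix)$.
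\end{proof}

We use two catalytic variables: $\alpha$ is the number of letters $\sL$ still to be placed in front of a word, and $y$ marks the letters $\sR$. We work in $\mathbb Q[\alpha][[x,y-1]]$, where the \emph{order} of a series is its lowest total degree in $x$ and $y-1$. Put
\[
\partial:=y\frac{\partial}{\partial y},\qquad \cK_t:=\frac{1-(t-1)x\partial}{1-tx\partial},\qquad (\cL f)(\alpha):=\cK_{\alpha+1}f(\alpha+1).
\]
The operator $x\partial$ does not lower the order, so neither does $\cL$. Multiplication by $y-1$ raises it.

\begin{lemma}\label{L:feq}
Let $p,q$ be positive integers. There is a series $\cG(\alpha)\in\mathbb Q[\alpha][[x,y-1]]$ such that
\begin{gather}
\cN(x;p,q)=(1-px\partial)^{-1}\cG(p)\big|_{y=1},\label{E:NG}\\
\big(1-(y-1)(\cL-1)\big)\cG=y^q.\label{E:feq}
\end{gather}
\end{lemma}

\begin{proof}
For a word $\omega$ with $\beta$ letters $\sR$, set
\[
\Phi_\omega(\alpha):=y^{\beta}\prod_i\frac{1-(\alpha+i-1)\beta_ix}{1-(\alpha+i)\beta_ix}.
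\]
Since $\partial y^\beta=\beta y^\beta$, we have $\Phi_{\sR\omega}=y\,\Phi_\omega$ and $\Phi_{\sL\omega}=\cL\,\Phi_\omega$. In Lemma \ref{L:word} the factors of consecutive letters $\sL$ telescope, whence
\[
F_{\sL^p\omega}=(1-px\partial)^{-1}\Phi_\omega(p)\big|_{y=1}.
\]

Take a poset of $\cP_n$ with $m$ levels. Colour its minimal elements with $p$ colours and, independently, its maximal elements with $q$ colours. By Lemma \ref{L:pairs}, such objects correspond to the fillings of $\sL^p(\sR\sL)^{m-1}\sR^q$ of length $n$ that use each of the $2m-2$ middle letters. Indeed, for $m\ge2$ the use of the first $\sR$ forces the use of an initial $\sL$, and similarly at the other end. For $m=1$ the empty filling accounts for the constant term of $\cN$.

Fillings that avoid a given set of letters are fillings of the word with these letters deleted. By inclusion--exclusion, \eqref{E:NG} therefore holds with
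\[
\cG:=\sum_{m\ge1}\big((y-1)(\cL-1)\big)^{m-1}y^q .
\]
The $m$th term has order at least $m-1$, so the sum converges, and it satisfies \eqref{E:feq}.
\end{proof}

\emph{Proof of Theorem \ref{T:gf}.} Dividing \eqref{E:feq} by $y$ gives
\begin{equation}\label{E:iter}
\cG(\alpha)=y^{q-1}+(1-y^{-1})\,\cK_{\alpha+1}\cG(\alpha+1).
\end{equation}
Each iteration of \eqref{E:iter} raises the order of the remainder. Hence
\[
\cG(p)=\sum_{k\ge0}(1-y^{-1})\cK_{p+1}(1-y^{-1})\cK_{p+2}\cdots(1-y^{-1})\cK_{p+k}\;y^{q-1},
\]
where the $k$th term has order at least $k$. Expand the factors $1-y^{-1}$, and let $y^{q-b_i}$ be the monomial on which $\cK_{p+i}$ acts and $y^{q-b_0}$ the final one. Then $b$ runs over $\mathcal B_k$ and carries the sign $(-1)^{b_0-1}$. Now \eqref{E:NG} gives \eqref{E:gf} and the divisibility by $x^k$ for positive integers $p,q$. All coefficients involved are polynomials in $p$ and $q$, so both statements hold identically.

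Reversing the order and relabelling $j$ as $n+1-j$ is an involution of $\cP_n$ that exchanges $\nmin$ and $\nmax$. This proves the symmetry.

Finally, let $p=q=1$. Modulo $x^{n+1}$ it suffices to apply \eqref{E:iter} $n$ times, starting from the value $1$ for $\cG(n+1)$. Each step acts on a polynomial of degree at most $n$ in $y^{-1}$ and multiplies each of its coefficients by a quotient of two linear polynomials in $x$. This costs $O(n^2)$ operations per step. \qed

\begin{remark}
At $x=0$ the operator $\cL$ is the shift $\alpha\mapsto\alpha+1$. Replacing $\cL$ by $e^s$ and $y$ by $e^v$, the kernel of \eqref{E:feq} becomes
\begin{equation}\label{E:kernel}
1-(e^s-1)(e^v-1)=e^{s+v}\big(e^{-s}+e^{-v}-1\big).
\end{equation}
For $s,v>0$ it vanishes on the curve $e^{-s}=\sin^2\theta$, $e^{-v}=\cos^2\theta$, with $0<\theta<\pi/2$. The upper bound below uses parameters just off this curve, and the lower bound uses parameters on it.
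\end{remark}

\section{Proof of Theorem \ref{T:asym}: the upper bound}\label{S:upper}

We bound the factors $h_j$ and $g_j$ of \eqref{E:wt} by exponentials. This makes the segments independent, and each of them can then be summed in closed form. With Corollary \ref{C:lev} in view, we also keep track of the number of levels.

\begin{proposition}\label{P:upper}
Uniformly for $|\tau|\le n^{-7/12}$,
\[
\log\sum_{P\in\cP_n}e^{\tau\lev(P)}\le 2n\log\frac{n}{\pi e}+\gamma\sqrt n+\frac{\tau n}{2}+O(n^{1/3}).
\]
\end{proposition}

For the moment let $s_1>\cdots>s_{n+1}>0$ and $0<v_1<\cdots<v_{n+1}$ be arbitrary. Define
\[
\frac1{\bar h_j}:=\log\frac{s_j}{s_{j+1}},\qquad \frac1{\bar g_j}:=\log\frac{v_{j+1}}{v_j},\qquad \lambda_j:=(e^{s_j}-1)(e^{v_j}-1),
\]
and let $\phi(z):=ze^{1-z}$, so that $0<\phi(z)\le1$ for $z>0$.

\begin{lemma}\label{L:factor}
Every profile satisfies $\wt=\Pi\,\Omega\,\Delta$, where
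\begin{align*}
\Pi&:=e^{-2n}\frac{s_1}{s_{n+1}}\prod_{j=1}^n\frac{\bar h_j\bar g_j}{s_jv_j},\\
\Omega&:=\frac{1}{\prod_k c_k!\,d_k!}\prod_{j=1}^ns_j^{X_j}\prod_{j=2}^{n+1}v_j^{Y_j}\prod_{j\in\Rec}\frac{c_{a_j}}{\bar h_j},\\
\Delta&:=\prod_{j=1}^n\phi(g_j/\bar g_j)\prod_{j\notin\Rec}\phi(h_j/\bar h_j)\prod_{j\in\Rec}e^{1-h_j/\bar h_j}.
\end{align*}
Moreover, if $\lambda_j<e^{-\tau}$ for all $j$, then for any $\rho_1,\ldots,\rho_n\ge0$,
\begin{equation}\label{E:sum}
\sum_{\mathrm{profiles}}e^{\tau(m-1)}\,\Omega\prod_{j\in\Rec}\rho_j\;\le\;\frac{\rho_1s_1e^{s_1+v_{n+1}}}{\bar h_1}\prod_{j=2}^n(1+\rho_jw_j),
\qquad w_j:=\frac{s_je^{s_j}(e^{v_j}-1)}{\bar h_j\,(e^{-\tau}-\lambda_j)}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{E:wt} write $g_j=\bar g_je^{g_j/\bar g_j-1}\phi(g_j/\bar g_j)$, and likewise for $h_j$ when $j\notin\Rec$. For $j\in\Rec$ write
\[
c_{a_j}=\bar h_je^{h_j/\bar h_j-1}\cdot\frac{c_{a_j}}{\bar h_j}\cdot e^{1-h_j/\bar h_j}.
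\]
Summation by parts and \eqref{E:walk} give
\[
\prod_{j=1}^ne^{h_j/\bar h_j}=\frac{s_1}{s_{n+1}}\prod_{j=1}^ns_j^{X_j-1},\qquad
\prod_{j=1}^ne^{g_j/\bar g_j}=v_{n+1}^{Y_{n+1}}\prod_{j=1}^nv_j^{Y_j-1},
\]
and the factorisation follows.

For \eqref{E:sum}, sum freely over $c_1$, $d_m$ and the segments, ignoring all constraints between them. The segments contain $m-1$ pairs in total. The sum over $c_1$ is $\rho_1s_1e^{s_1}/\bar h_1$, and the sum over $d_m$ is at most $e^{v_{n+1}}$. The possible $j$th segments with $t\ge1$ pairs contribute $\rho_je^{\tau t}\lambda_j^{t-1}s_je^{s_j}(e^{v_j}-1)/\bar h_j$. Summing over $t$ gives $\rho_jw_j$.
\end{proof}

We now fix the parameters. Let $J$ be a large constant, and put
\[
\delta:=\frac{\pi}{2(n+2J+2)},\qquad \theta_j:=(j+J)\delta,\qquad D_j:=J+\min(j,n+2-j).
\]
As functions of $\theta\in[\theta_1,\theta_{n+1}]$, let
\[
S:=\sin\theta\cos\theta,\qquad \varepsilon:=\sqrt{\delta/S},\qquad \sigma:=2\varepsilon S^2,
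\]
\[
s:=-2\log\sin\theta-\sigma,\qquad v:=-2\log\cos\theta-\sigma .
\]
A subscript $j$ denotes the value at $\theta_j$. We have $S_j\asymp D_j\delta$ and $\varepsilon_j\asymp D_j^{-1/2}$ with absolute constants. Thus $\varepsilon$ is uniformly small when $J$ is large.

\begin{lemma}\label{L:param}
If $J$ is a sufficiently large constant, then for large $n$ these parameters satisfy the hypotheses of Lemma \ref{L:factor}. Furthermore, uniformly for $|\tau|\le n^{-7/12}$:
\begin{enumerate}
\item $\bar h_j\ge\kappa_0D_j$ for a constant $\kappa_0>0$, and $\bar h_{j+1}/\bar h_j=1+O(1/D_j)$;
\item $\log\Pi=2n\log\frac{n}{\pi e}+\frac\gamma2\sqrt n+O(\log n)$;
\item $w_j=O(D_j^{-1/2})$ and $\sum_{j=2}^nw_j=\frac\gamma2\sqrt n+\frac{\tau n}2+O(n^{1/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $-2\log\sin\theta\ge\cos^2\theta\ge S^2$, we have $s=-2(1+O(\varepsilon))\log\sin\theta$, and similarly for $v$. From $\sigma'=3\varepsilon S\cos2\theta$ we obtain
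\begin{equation}\label{E:deriv}
-s'=2\cot\theta\,\big(1+\tfrac32\varepsilon\sin^2\theta\cos2\theta\big),\qquad
v'=2\tan\theta\,\big(1-\tfrac32\varepsilon\cos^2\theta\cos2\theta\big).
\end{equation}
So $s$ and $v$ are positive, $s$ decreases and $v$ increases.

As $\sigma''=O(\varepsilon)$, the four ratios $s'/s$, $s''/s'$, $v'/v$, $v''/v'$ are $O(1/S)$. Hence $f:=-s'/s$ satisfies $f=O(1/S)$ and $f'/f=O(1/S)$, and
\[
\frac1{\bar h_j}=\int_{\theta_j}^{\theta_{j+1}}f\,d\theta=\delta f_j\big(1+O(1/D_j)\big).
\]
This proves (1). With the same argument for $v$, it also gives
\begin{equation}\label{E:ratio}
s_j/\bar h_j=-\delta s'_j\big(1+O(1/D_j)\big),\qquad v_j/\bar g_j=\delta v'_j\big(1+O(1/D_j)\big).
\end{equation}

By \eqref{E:deriv} and \eqref{E:ratio},
\[
\log\frac{\bar h_j\bar g_j}{s_jv_j}=-2\log(2\delta)+\tfrac32\varepsilon_j\cos^22\theta_j+O(1/D_j).
\]
Let $I:=\int_0^{\pi/2}S^{-1/2}d\theta=\Gamma(1/4)^2/(2\sqrt\pi)$, so that $\gamma=2I\sqrt{2/\pi}$. We have $S'=\cos2\theta$, $(S')^2=1-4S^2$ and $S''=-4S$. Therefore the integral $\int_0^{\pi/2}S^{-1/2}\cos^22\theta\,d\theta$ equals $I-4\int S^{3/2}$ and, after integration by parts, also $8\int S^{3/2}$. Its value is thus $2I/3$. Comparing sums with integrals,
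\begin{equation}\label{E:eps}
\sum_{j=1}^n\varepsilon_j=\frac\gamma2\sqrt n+O(1),\qquad \sum_{j=1}^n\tfrac32\varepsilon_j\cos^22\theta_j=\frac\gamma2\sqrt n+O(1).
\end{equation}
Since $(2\delta)^{-2n}=(n/\pi)^{2n}e^{O(1)}$ and $\log(s_1/s_{n+1})=O(\log n)$, we get (2).

By construction $e^{-s}+e^{-v}=e^\sigma$. So \eqref{E:kernel} gives
\[
1-\lambda_j=\frac{e^{-2\sigma_j}(e^{\sigma_j}-1)}{S_j^2}=2\varepsilon_j\big(1+O(\varepsilon_j)\big).
\]
As $\varepsilon_j$ is at least of order $n^{-1/2}$, we have $\tau=o(\varepsilon_j)$ and $\lambda_j<e^{-\tau}$. For $\tau=0$, equations \eqref{E:kernel}, \eqref{E:deriv} and \eqref{E:ratio} yield
\[
w_j=\frac{s_j}{\bar h_j}\cdot\frac{1-e^{-v_j}}{e^{\sigma_j}-1}
=2\delta\cot\theta_j\,\frac{\sin^2\theta_j}{2\varepsilon_jS_j^2}\big(1+O(\varepsilon_j)\big)=\varepsilon_j\big(1+O(\varepsilon_j)\big).
\]
For general $\tau$ this is multiplied by
\[
\frac{1-\lambda_j}{e^{-\tau}-\lambda_j}=1+\frac{\tau}{1-\lambda_j}+O(\tau^2/\varepsilon_j^2).
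\]
Hence $w_j=\varepsilon_j+\tau/2+O(\varepsilon_j^2+\tau^2/\varepsilon_j)$. Now (3) follows from \eqref{E:eps} and $\tau^2n^{3/2}\le n^{1/3}$.
\end{proof}

\emph{Proof of Proposition \ref{P:upper}.} By Lemmas \ref{L:pairs} and \ref{L:profile} we must bound the sum of $e^{\tau m}\wt$ over all profiles. The only factors of $\Delta$ that can exceed $1$ are those of the records with $h_j<\bar h_j$. Let $C\ge1$ be a large constant and put $\eta_j:=Cn^{1/6}D_j^{-1/3}$. Call a profile \emph{low} if $h_j<(1-\eta_j)\bar h_j$ for some $j$.

In a profile that is not low, a record $j$ contributes at most $e^{\min(1,\eta_j)}\le1+2\eta_j$ to $\Delta$. Apply \eqref{E:sum} with $\rho_j=1+2\eta_j$. The prefactor is $n^{O(1)}$, and
\[
\sum_j\eta_jw_j=O\Big(n^{1/6}\sum_jD_j^{-5/6}\Big)=O(n^{1/3}).
\]
So these profiles contribute at most $\Pi\exp\big(\sum_jw_j+O(n^{1/3})\big)$. By Lemma \ref{L:param}, this is the claimed bound.

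Now let a profile be low at $j$. Then $\eta_j<1$, so $D_j>\sqrt n$. By \eqref{E:walk}, $h_i\le h_j+(j-i)$ for $i\le j$. Combined with Lemma \ref{L:param}(1), this gives a constant $\kappa_1>0$, independent of $C$, such that every integer $i$ with $j-\kappa_1\eta_jD_j\le i\le j$ is positive and satisfies
\[
h_i\le(1-\eta_j/2)\,\bar h_i .
\]
Recall that $\phi(z)\le e^{-(1-z)^2/2}$ on $(0,1]$. So such an $i$ contributes at most $e^{-\eta_j^2/8}$ to $\Delta$ if it is not a record, and at most $e\le e^2e^{-\eta_j^2/8}$ if it is one. Every other record contributes at most $e$. Hence
\[
\Delta\le e^{2|\Rec|}\exp(-\kappa_1\eta_j^3D_j/8)=e^{2|\Rec|}\exp(-\kappa_1C^3\sqrt n/8).
\]
By \eqref{E:sum} with all $\rho_i=e^2$, the low profiles contribute at most
\[
\Pi\exp\big(O(\sqrt n)-\kappa_1C^3\sqrt n/8\big),
\]
where the implied constant does not depend on $C$. For $C$ large this is at most $\Pi$, which is within the claimed bound. \qed

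\section{Proof of Theorem \ref{T:asym}: the lower bound and the corollaries}\label{S:lower}

We cut $[n]$ into $O(n^{1/3})$ blocks and prescribe $h_j$ and $g_j$ at the block ends, according to the zero curve of \eqref{E:kernel}. The blocks can then be counted separately, with a loss of a factor $n^{O(1)}$ in each.

We first need an estimate for surjections. For $s>0$ and $z\ge1$ put
\[
\mu(s):=\frac{s}{1-e^{-s}},\qquad \Lambda(z):=\inf_{s>0}\big(\log(e^s-1)-z\log s\big).
\]
Here $\mu(s)$ is the mean of a Poisson variable of parameter $s$ conditioned to be positive. It satisfies $s/2\le\mu(s)-1\le s$ and $0<\mu'(s)\le1$. The function $\Lambda$ is concave and continuous, with $\Lambda(1)=0$, and
\begin{equation}\label{E:Lambda}
\Lambda(\mu(s))=\log(e^s-1)-\mu(s)\log s,\qquad \Lambda'(\mu(s))=-\log s .
\end{equation}
In particular $|\Lambda'(z)|\le|\log(z-1)|+\log2$. Consequently,
\begin{equation}\label{E:cont}
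M|\Lambda(z)-\Lambda(z')|=O(\log n)\qquad\text{if } z,z'\in[1,n],\quad |z-z'|\le1/M,\quad 1\le M\le n.
\end{equation}

\begin{lemma}\label{L:surj}
Let $X\ge M\ge1$ and $K\ge0$ be integers with $K^2\le M$. Then
\[
Q_K(X,M):=\sum_{\substack{c_1+\cdots+c_M=X\\ c_1,\ldots,c_M\ge1}}\frac{c_1\cdots c_K}{c_1!\cdots c_M!}\;\ge\;\frac{(X/M)^K}{2e(X+1)}\,e^{M\Lambda(X/M)} .
\]
\end{lemma}

\begin{proof}
If $X=M$, then $Q_K=1$ and the claim is trivial. Otherwise choose $s$ with $\mu(s)=X/M$. Let $Z$ be a sum of $M$ independent Poisson variables of parameter $s$, each conditioned to be positive. Then $\EE Z=X$, and by \eqref{E:Lambda},
\[
\PP(Z=X)=Q_0(X,M)\,e^{-M\Lambda(X/M)} .
\]
The law of $Z$ is a convolution of log-concave sequences, hence log-concave. By Jensen's inequality, $\log\PP(Z=X)$ is at least minus the entropy of $Z$. Among laws on the non-negative integers with mean $X$, the geometric law has the largest entropy, and this is at most $1+\log(X+1)$. Thus
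\[
Q_0(X,M)\ge \frac{e^{M\Lambda(X/M)}}{e(X+1)}.
\]

Write $z^{\underline K}=z(z-1)\cdots(z-K+1)$. The number $M^{\underline K}X!\,Q_K(X,M)$ counts surjections $[X]\to[M]$ together with an ordered $K$-tuple of elements having distinct images. In a uniformly random surjection, two given elements have the same image with probability at most $1/M$. So $K$ given elements have distinct images with probability at least $1-K^2/(2M)\ge1/2$. Therefore
\[
Q_K(X,M)\ge\frac12\,\frac{X^{\underline K}}{M^{\underline K}}\,Q_0(X,M)\ge\frac12\,(X/M)^K\,Q_0(X,M). \qedhere
\]
\end{proof}

From now on $n$ is even and large. We redefine $\theta,s,v$ as functions of a real variable $u\in(0,n)$:
\[
\theta:=\frac{\pi u}{2n},\qquad S:=\sin\theta\cos\theta,\qquad s:=-2\log\sin\theta,\qquad v:=-2\log\cos\theta .
\]
Thus $(e^s-1)(e^v-1)=1$. Put $D:=\min(u,n-u)$ and
\[
H:=\frac n\pi\,s\tan\theta=\frac{nS}{\pi}\mu(s),\qquad G:=\frac n\pi\,v\cot\theta=\frac{nS}\pi\mu(v),\qquad \cX:=u+H,\qquad \cY:=u-G .
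\]
Both $H$ and $G$ tend to $0$ at $u=0$ and at $u=n$. Differentiation with respect to $u$ gives
\begin{equation}\label{E:ode}
\cX'=\tfrac12\mu(s),\qquad \cY'=\tfrac12\mu(v),\qquad s'=-s/H,\qquad v'=v/G .
\end{equation}
Since $nS\asymp D$, we have $H\asymp D\mu(s)$ and $G\asymp D\mu(v)$. The derivatives $s'$, $v'$, $H''$, $G''$, $(\log H)'$ and $(\log G)'$ are all $O(1/D)$. For $D\ge1$, both $\mu(s)$ and $\mu(v)$ are $O(\log n)$.

Choose even integers
\[
2\lceil\log n\rceil=u_0<u_1<\cdots<u_\nu=n-u_0\qquad\text{with}\qquad u_{b+1}-u_b\asymp D(u_b)^{2/3}.
\]
Then $\nu=O(n^{1/3})$. The $b$th \emph{block} is the set of integers in $(u_b,u_{b+1}]$. To it we attach the numbers
\begin{gather*}
B:=u_{b+1}-u_b,\qquad M:=B/2,\qquad \xi:=B\sqrt{\frac{\pi}{2nS(u_b)}},\qquad K:=\lceil\xi\rceil,\\
X:=\lfloor\cX(u_{b+1})\rfloor-\lfloor\cX(u_b)\rfloor,\qquad Y:=\lfloor\cY(u_{b+1})\rfloor-\lfloor\cY(u_b)\rfloor .
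\end{gather*}
Writing $D$ for $D(u_b)$, we have $K\asymp D^{1/6}$, so $K^2\le M$. By \eqref{E:ode} and $\mu\ge1$, we have $X,Y\ge M$.

We keep only the triples $(a,c,d)$ with the following properties.
\begin{enumerate}
\item The only records up to $u_0$ are $1$ and $u_0$. We have $c_1=\lfloor\cX(u_0)\rfloor-1$, and segment $u_0$ is the single pair $(\lfloor\cY(u_0)\rfloor,1)$.
\item Each block has exactly $K$ non-empty segments. They contain $M$ pairs altogether, and $\sum X_j=X$ and $\sum Y_j=Y$ over the block.
\item The only record after $u_\nu$ is $u_\nu+1$. Its segment is the single pair $(1,n-\lfloor\cX(u_\nu)\rfloor)$, and $d_m=n-\lfloor\cY(u_\nu)\rfloor-1$.
\end{enumerate}
By \eqref{E:walk}, the values of $h$ and $g$ at the block ends are then fixed, and
\begin{equation}\label{E:ends}
h_{u_b}=H(u_b)+O(1),\qquad g_{u_b}=G(u_b)+O(1)\qquad(0\le b\le\nu).
\end{equation}

Outside the blocks, $h_j$ and $g_j$ are positive because $H$ and $G$ are at least $u_0/\pi$ at $u_0$ and at $u_\nu$. The six parts fixed by (1) and (3) are positive and $O(\log^2n)$. So the indices outside the blocks, together with these parts, contribute a factor at least $\exp(-O(\log^3n))$ to \eqref{E:wt}. The rest of \eqref{E:wt} is a product over the blocks, and different blocks can be filled independently. Let $\Sigma_b$ be the sum, over all fillings of the $b$th block that satisfy (2), of the factors of \eqref{E:wt} belonging to that block.

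\begin{lemma}\label{L:block}
Every such filling has $h_j,g_j>0$ throughout the block. Uniformly in $b$,
\[
\log\Sigma_b\ge\int_{u_b}^{u_{b+1}}\Psi\,du-O(\log n),\qquad
\Psi:=\log(HG)+\frac{\Lambda(\mu(s))+\Lambda(\mu(v))}{2}+\sqrt{\frac{2\pi}{nS}} .
\]
\end{lemma}

\begin{proof}
All sums and products in this proof are over the block. We have $X+B=O(BH/D)$ and $Y+B=O(BG/D)$. With \eqref{E:walk} and \eqref{E:ends}, this shows that every filling satisfies
\begin{equation}\label{E:tube}
h_j=H(j)\big(1+O(B/D)\big),\qquad g_j=G(j)\big(1+O(B/D)\big).
\end{equation}
In particular these numbers are positive, as $B/D\asymp D^{-1/3}\to0$.

Give a filling the mass $\prod_{j\in\Rec}c_{a_j}/\prod_kc_k!\,d_k!$. To specify a filling we choose the $K$ records, then the lengths of their segments, then the parts. So the total mass is
\[
W=\binom BK\binom{M-1}{K-1}\,Q_K(X,M)\,Q_0(Y,M).
\]
Let $\EE$ denote expectation with respect to the normalised mass. By \eqref{E:wt},
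\[
\Sigma_b=W\cdot\EE\Big[\prod_jh_jg_j\Big/\prod_{j\in\Rec}h_j\Big].
\]
By \eqref{E:tube} and $KB/D=O(1)$, the denominator is $H(u_b)^Ke^{O(1)}$.

The mass and condition (2) are invariant under permutations of the $B$ segments. Hence $\EE h_j$ is the linear interpolation between $h_{u_b}$ and $h_{u_{b+1}}$. From \eqref{E:ends} and $H''=O(1/D)$ we obtain $\EE h_j=H(j)\big(1+O(B^2/D^2)\big)$. Together with \eqref{E:tube} and $\log(1+z)=z+O(z^2)$, this gives
\[
\EE\log h_j=\log H(j)+O(B^2/D^2).
\]
The same holds for $g_j$ and $G$. Since $B^3/D^2=O(1)$, Jensen's inequality yields
\begin{equation}\label{E:jensen}
\log\Sigma_b\ge\log W-K\log H(u_b)+\int_{u_b}^{u_{b+1}}\log(HG)\,du-O(1).
\end{equation}

Next we bound $W$ by Lemma \ref{L:surj}. By \eqref{E:ode}, $X/M$ differs by at most $1/M$ from the average of $\mu(s)$ over $[u_b,u_{b+1}]$. So \eqref{E:cont} and the concavity of $\Lambda$ give
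\begin{equation}\label{E:conc}
M\Lambda(X/M)\ge\frac12\int_{u_b}^{u_{b+1}}\Lambda(\mu(s))\,du-O(\log n),
\end{equation}
and likewise for $Y$ and $v$. It also follows that
\[
\frac{X}{M\,H(u_b)}=\frac{\pi}{nS(u_b)}\big(1+O(B/D)\big)=\frac{\xi^2}{BM}\big(1+O(B/D)\big).
\]
Using $K^2\le M$, $KB/D=O(1)$ and Stirling's formula, we find
\begin{equation}\label{E:rec}
\binom BK\binom{M-1}{K-1}\Big(\frac{X}{M\,H(u_b)}\Big)^K\ge\frac{\xi^{2K}}{K!^2}\,n^{-O(1)}\ge e^{2\xi}\,n^{-O(1)} .
\end{equation}
Finally, $2\xi=\int_{u_b}^{u_{b+1}}\sqrt{2\pi/(nS)}\,du+O(1)$. Inserting Lemma \ref{L:surj}, \eqref{E:conc} and \eqref{E:rec} into \eqref{E:jensen} completes the proof.
\end{proof}

\emph{Proof of Theorem \ref{T:asym}.} Let $n$ be even. By Lemma \ref{L:block}, the triples satisfying (1)--(3) are profiles. The integral of $|\Psi|$ over $(0,u_0)\cup(u_\nu,n)$ is $O(\log^3n)$. Summing Lemma \ref{L:block} over the $O(n^{1/3})$ blocks therefore gives
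\[
\log N_n\ge\int_0^n\Psi\,du-O(n^{1/3}\log n).
\]
To evaluate the integral, use $(e^s-1)(e^v-1)=1$, \eqref{E:Lambda} and \eqref{E:ode} to write
\[
\frac{\Lambda(\mu(s))+\Lambda(\mu(v))}2=-(1+H')\log s-(1-G')\log v .
\]
We integrate by parts. The boundary terms vanish, and \eqref{E:ode} gives
\[
-\int_0^nH'\log s\,du=\int_0^n\frac{Hs'}{s}\,du=-n,\qquad \int_0^nG'\log v\,du=-\int_0^n\frac{Gv'}v\,du=-n .
\]
Moreover $HG/(sv)=(n/\pi)^2$, and $\int_0^n\sqrt{2\pi/(nS)}\,du=2I\sqrt{2n/\pi}=\gamma\sqrt n$. Hence
\begin{equation}\label{E:lower}
\log N_n\ge2n\log\frac n{\pi e}+\gamma\sqrt n-O(n^{1/3}\log n).
\end{equation}
Adding an isolated element shows that $N_n\ge N_{n-1}$, so \eqref{E:lower} extends to odd $n$. Proposition \ref{P:upper} with $\tau=0$ is the matching upper bound, and $(n/e)^{2n}=n!^2e^{O(\log n)}$. \qed

\medskip
\emph{Proof of Corollary \ref{C:ext}.} Count the pairs consisting of an interval order on $[n]$ and one of its linear extensions. Each of the $n!$ linear orders of $[n]$ extends exactly $N_n$ interval orders, so the expectation is $n!\,N_n/T_n$. Now apply Theorem \ref{T:asym} and \eqref{E:bk}. \qed

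\medskip
\emph{Proof of Corollary \ref{C:lev}.} Take $\tau=\pm n^{-7/12}$. Proposition \ref{P:upper} and \eqref{E:lower} give
\[
\EE\,e^{\tau(\lev(P)-n/2)}\le\exp\big(O(n^{1/3}\log n)\big).
\]
By Markov's inequality, $|\lev(P)-n/2|$ exceeds $n^{11/12}\log^2n$ with probability at most
\[
2\exp\big(-n^{1/3}\log^2n+O(n^{1/3}\log n)\big),
\]
which tends to $0$. \qed

\section{Final remarks}\label{S:final}

The kernel \eqref{E:kernel} accounts for both constants in Theorem \ref{T:asym}. The factor $\pi^{-2n}$ arises from traversing its zero curve at constant speed in $\theta$. The constant $\gamma$ arises from balancing the number of records against the distance $\sigma$ from that curve. Three questions remain open.

\begin{enumerate}
\item What is an asymptotic equivalent for $N_n$? A Gaussian approximation of $h_j-\bar h_j$ and $g_j-\bar g_j$ suggests that the next term in the exponent has order $n^{1/4}$, but we have not proved this.
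\item The symmetry $\cN(x;p,q)=\cN(x;q,p)$ is not visible in \eqref{E:gf}. Can it be derived by a transformation of series, as was done for Euler--Stirling generating functions in \cite{jin}?
\item What are the limit laws of $\lev$, $\nmin$ and $\nmax$ on $\cP_n$? For unlabelled interval orders such results are given in \cite{hj,hjs}.
\end{enumerate}

\end{document}
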